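\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\SO}{\mathrm{SO}(d)}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Geometric rigidity for half-space nonlocal gradients]{Geometric rigidity for half-space nonlocal gradients with applications to finite elasticity}
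\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Half-space nonlocal gradients are known to remove the zero-energy modes of linear peridynamic correspondence models. We determine what happens in finite elasticity, in every dimension $d\ge2$. We prove that the Friesecke--James--M\"uller inequality holds for a half-space gradient in $L^p$, $1<p<\infty$, if and only if the kernel satisfies an explicit nonresonance condition. Every integrable kernel with finite horizon satisfies it. Among fractional kernels it fails for exactly one order, $s_*\approx0.425$, which does not depend on $d$. The same condition decides whether the correspondence model converges to nonlinear elasticity at small strains. At large strains a single half-space never suffices, and for integrable kernels we find nonlinear zero-energy modes. We then show that averaging the stored energy over all half-spaces repairs the model: for arbitrary radial kernels it $\Gamma$-converges to polyconvex hyperelasticity, and for integrable kernels it has minimizers. The linear tool is a Korn inequality in $L^p$ whose constant is independent of the kernel.
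\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $\nu\in\R^d$ be a unit vector and let $w\ge0$ be a radial kernel. The half-space gradient of a deformation $y:\R^d\to\R^d$ is the matrix field
\begin{equation}\label{eq:G}
\cG^\nu_w y(x)=\int_{z\cdot\nu>0}\bigl(y(x+z)-y(x)\bigr)\otimes\frac{z}{|z|}\,w(z)\,dz .
\end{equation}
This paper concerns the stability and the local limit of the energy $\int W(\cG^\nu_wy)\,dx$, where $W$ is a stored energy function of finite elasticity.

Energies of this kind, in which a classical constitutive law is applied to a nonlocal gradient, are the correspondence models of peridynamics \cite{SEWXA}. With the usual symmetric gradient they have spurious zero-energy modes \cite{Silling}. Proposed remedies include penalty terms \cite{Silling} and gradients computed on parts of the interaction ball \cite{Chen,CRRR}. Lee and Du \cite{LD} introduced \eqref{eq:G} and showed that it gives a stable model of linear elasticity on the torus, without a penalty and without a singular kernel. Han and Tian \cite{HT} treated bounded domains. Han, Mengesha and Tian \cite{HMT} proved compactness theorems in $L^2$ and used them to pass to the local limit in linear equations. Correspondence models are designed for large deformations, however, and these results do not say whether the half-space gradient stabilizes a frame-indifferent energy, or whether the resulting model approximates nonlinear elasticity.

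The nonlinear theory is much further advanced for symmetric gradients with smooth singular kernels of fractional type. In that setting one has minimizers of polyconvex energies \cite{BCM24}, $\Gamma$-convergence for vanishing horizon \cite{CKS}, a description of the energy spaces as potential spaces \cite{HKM}, Korn's inequality \cite{BG1}, and geometric rigidity and linearization \cite{BG2,KMS}. The variational results rely on the fact that the symmetric gradient of $y$ is the classical gradient of a convolution of $y$. A half-space gradient is not curl-free and its minors are not null Lagrangians, so this route is closed. The rigidity estimates of \cite{Scott,HM} concern double-integral energies and do not apply to \eqref{eq:G}. We also recall that bond-based models do not recover general hyperelastic energies in the local limit \cite{BCM20}.

Our first main result, Theorem~\ref{thm:rigidity}, characterizes the kernels for which the geometric rigidity inequality of Friesecke, James and M\"uller \cite{FJM} holds in the form
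\begin{equation}\label{eq:FJM}
\|\cG^\nu_wu\|_{L^p(\R^d)}\le C\,\|\dist(I+\cG^\nu_wu,\SO)\|_{L^p(\R^d)},\qquad u\in C_c^\infty(\R^d;\R^d).
\end{equation}
Let $\lambda(\xi)\in\mathbb C^d$ be the Fourier symbol of $\cG_w^\nu$. For every $1<p<\infty$, inequality \eqref{eq:FJM} holds if and only if $|\lambda\cdot\lambda|/|\lambda|^2$ stays away from zero as $|\xi|\to0$ and as $|\xi|\to\infty$. We call such kernels nonresonant. Zeros of $\lambda\cdot\lambda$ at intermediate frequencies, which every integrable kernel with finite horizon has, do not affect \eqref{eq:FJM}. The kernel $|z|^{-d-s}$ is resonant for exactly one $s\in(0,1)$. By contrast, the linearization of \eqref{eq:FJM} holds for all kernels, with a constant depending only on $d$ and $p$ (Theorem~\ref{thm:korn}).

We then study the limit of vanishing horizon with Dirichlet data. For a nonresonant kernel, almost minimizers converge strongly to the classical solution whenever its strain is small. For a resonant kernel, there are compressions arbitrarily close to the identity that cost no energy (Theorem~\ref{thm:small}). At large strains the model with a fixed $\nu$ has the wrong limit for every kernel and a suitable polyconvex $W$. If the kernel is integrable, the body can be collapsed to a set of dimension $d-2$ at no cost (Theorem~\ref{thm:collapse}). Our second main result, Theorem~\ref{thm:average}, shows that these defects disappear for the energy
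\[
\fint_{\Sp^{d-1}}\int W(\cG^\nu_wy)\,dx\,d\nu ,
\]
whose quadratic version was suggested in \cite{LD} as a way to remove the dependence on $\nu$. For arbitrary radial kernels that concentrate at the origin, it $\Gamma$-converges to $\int W(\nabla y)\,dx$ for every polyconvex $W$ with $p$-growth, $p>d$. Compactness and the lower bound hold under the weaker coercivity conditions of Ball \cite{Ball}, which allow $W=\infty$ when $\det\le0$. So does the existence of minimizers when the kernel is integrable.

To prove \eqref{eq:FJM} we control the extreme frequencies by a quadratic form that is a null Lagrangian in the classical case, and the intermediate ones by a positivity argument. To disprove it for resonant kernels we superpose waves at widely separated frequencies, with amplitudes given by an analytic martingale. The averaged model converges because a reflection symmetry turns the $\nu$-averages of all minors into null Lagrangians.

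Section~\ref{sec:linear} contains the linear theory and Section~\ref{sec:rigidity} the rigidity theorem. The model with a fixed direction is studied in Section~\ref{sec:fixed} and the averaged model in Section~\ref{sec:average}. Section~\ref{sec:conclusion} lists the questions that remain. The multiplier estimates are proved in the appendix.

\section{Half-space gradients and their function spaces in $L^p$}\label{sec:linear}

\subsection{The operator and its symbol}
All kernels in this paper satisfy
\begin{equation}\label{eq:kernel}
w\ge0\ \text{is measurable and radial},\qquad 0<\int_{\R^d}\min(1,|z|)\,w(z)\,dz<\infty .
\end{equation}
We drop the indices $w$ and $\nu$ when they are clear. For complex vectors, $a\cdot b=\sum a_jb_j$ is bilinear, $(a\otimes b)_{jk}=a_jb_k$, and $|a|^2=a\cdot\bar a$. Matrices carry the Frobenius norm. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, and $\cM_p$ for the algebra of Fourier multipliers of $L^p$.

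Formula \eqref{eq:G} defines a bounded map $W^{1,p}(\R^d)\to L^p(\R^d)$ on scalar or vector valued functions, for $1\le p\le\infty$. We have $\widehat{\cG^\nu u}=\hat u\otimes\lambda^\nu$, where
\[
\lambda^\nu(\xi)=\int_{z\cdot\nu>0}\frac z{|z|}\bigl(e^{i\xi\cdot z}-1\bigr)w(z)\,dz .
\]
Changes of variables give
\begin{equation}\label{eq:symm}
\lambda^\nu(-\xi)=\overline{\lambda^\nu(\xi)}=-\lambda^{-\nu}(\xi),\qquad
\lambda^{O\nu}(O\xi)=O\lambda^\nu(\xi)\quad\text{for }O\in\mathrm O(d).
\end{equation}
They also show that $\Im\lambda^\nu(\xi)=\beta(|\xi|)\,\xi/|\xi|$, and that
\begin{equation}\label{eq:alphabeta}
\lambda^\nu(t\tau)=-\alpha(t)\nu+i\beta(t)\tau\qquad\text{for $t>0$ and unit vectors }\tau\perp\nu,
\end{equation}
where
\[
\alpha(t)=\frac12\int\frac{|z_2|}{|z|}(1-\cos tz_1)\,w\,dz>0,\qquad
\beta(t)=\frac12\int\frac{z_1}{|z|}\sin(tz_1)\,w\,dz .
\]
The size of the symbol is measured by
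\[
\Phi(t)=\int\bigl(1-e^{-t|z|}\bigr)w(z)\,dz .
\]
This function is increasing and concave, and $\Phi(0+)=0$. It is comparable to $\int\min(1,t|z|)w\,dz$ and satisfies $|t^k\Phi^{(k)}(t)|\le C_k\Phi(t)$, with constants independent of $w$. For $\xi\ne0$ put
\[
m(\xi)=\lambda^\nu(\xi)/\Phi(|\xi|).
\]
In general $m$ does not satisfy the Mikhlin condition. The proof of the next lemma is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:symbol}
The following statements hold uniformly in $w$ and $\nu$.
\begin{enumerate}
\item $c(d)\le|m(\xi)|\le C(d)$ for all $\xi\ne0$, where $c(d)>0$.
\item $|m(\xi)-m(\xi')|\to0$ as $|\xi-\xi'|/|\xi|\to0$.
\item For $1<p<\infty$, the components of $m$ and of $\mu:=\bar m/|m|^2$ have $\cM_p$ norm at most $C(d,p)$.
\end{enumerate}
\end{lemma}

\subsection{Function spaces and Korn's inequality}
From now on $1<p<\infty$. For $u\in L^p(\R^d)$, the distribution $\cG^\nu u$ is defined by $\langle\cG^\nu u,\phi\rangle=-\int u\tr\cG^{-\nu}\phi\,dx$ for test fields $\phi$, and componentwise for vector valued $u$. Set
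\begin{gather*}
\cS^p_w(\R^d)=\{u\in L^p:\ \cG^\nu_wu\in L^p\},\\
\cS^p_w(\Omega)=\{u\in\cS_w^p(\R^d):\ u=0\text{ a.e. outside }\Omega\}.
\end{gather*}
The target space will be clear from the context. Mollification commutes with $\cG$ and maps $L^p$ into $W^{1,p}$. Hence $C_c^\infty(\R^d)$ is dense in $\cS^p_w(\R^d)$ for the graph norm. Let $X_p$ be the closure of $\{\cG^\nu u:u\in C_c^\infty(\R^d;\R^d)\}$ in $L^p(\R^d;\R^{d\times d})$.

\begin{theorem}\label{thm:korn}
For $u\in C_c^\infty(\R^d;\R^d)$, the three quantities
\[
\|\cG^\nu_wu\|_p,\qquad\|\sym\cG^\nu_wu\|_p,\qquad\|\Phi(\sqrt{-\Delta})u\|_p
\]
are comparable, with constants depending only on $d$ and $p$. Moreover, there is a Fourier multiplier operator $K$, independent of $p$, that maps $L^p(\R^d;\R^{d\times d})$ into $X_p$ with norm at most $C(d,p)$ and satisfies $K(\sym H)=H$ for $H\in X_p$.
\end{theorem}

\begin{proof}
We have $\widehat{\cG u}=\Phi\hat u\otimes m$. Since $m\cdot\mu=1$, also $\Phi\hat u=(\widehat{\cG u})\mu$. So the first and third quantities are comparable by Lemma~\ref{lem:symbol}(3). Define
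\[
\widehat{KS}=\bigl(2\hat S\mu-(\mu\cdot\hat S\mu)\,m\bigr)\otimes m .
\]
This operator is bounded on $L^p$ by the same lemma, and it preserves real fields by \eqref{eq:symm}. If $\hat S=\sym(b\otimes m)$, then $2\hat S\mu=b+(b\cdot\mu)m$ and $\mu\cdot\hat S\mu=b\cdot\mu$, so $\widehat{KS}=b\otimes m$. Thus $K(\sym H)=H$ on $X_p$, which gives the comparison of the first two quantities. If $\hat S\in C_c^\infty(\R^d\setminus\{0\})$, then $\hat S/\Phi$ is a Schwartz function, and so $KS=\cG u$ for some $u\in W^{1,p}$. Hence $KS\in X_p$. Such fields $S$ are dense in $L^p$.
\end{proof}

In particular, $\cS^p_w$ does not depend on $\nu$. For $u\in\cS_w^p$ the map $\nu\mapsto\cG^\nu u\in L^p$ is continuous, since this is true for test functions. We may therefore take $\cG^\nu u(x)$ to be jointly measurable in $(x,\nu)$.

\subsection{Vanishing nonlocality}
In the rest of the paper, $\Omega$ is a bounded Lipschitz domain and $U$ is a bounded open set containing $\overline\Omega+\overline B_1$. Functions in $W^{1,p}_0(\Omega)$ are extended by zero.

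\begin{assumption}\label{ass:wn}
The kernels $w_n$ are supported in $\overline B_1$ and satisfy
\[
\int|z|\,w_n\,dz=2d,\qquad\lim_{n\to\infty}\int_{|z|>r}w_n\,dz=0\quad\text{for every }r>0 .
\]
\end{assumption}

Write $\cG_n^\nu=\cG^\nu_{w_n}$. If $u\in\cS^p_{w_n}(\Omega)$, then $\cG_n^\nu u$ vanishes outside $U$. The normalization means that $\int_{z\cdot\nu>0}|z|^{-1}z\otimes z\,w_n\,dz=I$. Hence $\cG_n^\nu$ agrees with $\nabla$ on affine maps, and for $1\le q\le\infty$,
\begin{equation}\label{eq:consistent}
\|\cG^\nu_ny-\nabla y\|_q\le\int\sup_{|h|\le|z|}\|\nabla y(\cdot+h)-\nabla y\|_q\,|z|\,w_n(z)\,dz .
\end{equation}
The right side tends to zero if $y\in W^{1,q}$ and $q<\infty$, or if $y\in C^1_c$ and $q=\infty$.

We shall need the following auxiliary fact. For $p=2$ and three families of kernels, the compactness statement is proved in \cite{HMT}.

\begin{lemma}\label{lem:compact}
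For every kernel, $\|u\|_p\le C(w,\Omega,p)\|\cG^\nu_wu\|_p$ on $\cS_w^p(\Omega)$. Under Assumption~\ref{ass:wn}, a sequence $u_n\in\cS^p_{w_n}(\Omega)$ with $\sup_n\|\cG_n^\nu u_n\|_p<\infty$ is precompact in $L^p$. If it converges to $u$, then $u\in W_0^{1,p}(\Omega)$ and $\cG^\nu_nu_n\rightharpoonup\nabla u$ in $L^p$.
\end{lemma}

\begin{proof}
Fix a radial $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and let $P_t$ have symbol $\chi(\xi/t)$. The function $(1-\chi(\xi/t))\Phi(t)/\Phi(|\xi|)$ satisfies the Mikhlin condition uniformly in $t$ and $w$. With Theorem~\ref{thm:korn} and H\"older's inequality we obtain
\[
\|u-P_tu\|_p\le\frac{C}{\Phi(t)}\|\cG u\|_p,\qquad\|P_tu\|_{L^p(\Omega)}\le Ct^d|\Omega|\,\|u\|_p .
\]
For a small $t_0=t_0(\Omega)$ this gives $\|u\|_p\le C\Phi(t_0)^{-1}\|\cG u\|_p$.

Under Assumption~\ref{ass:wn} we have $\int|z|^2w_n\to0$, so $\Phi_n(t)\to2dt$. Thus $u_n$ is bounded in $L^p$, and $\limsup_n\|u_n-P_tu_n\|_p\le C/t$. For fixed $t$ the sequence $P_tu_n$ is bounded in $W^{1,p}$, so precompactness follows from Rellich's theorem. If $u_n\to u$, then \eqref{eq:consistent}, applied to test fields, gives $\cG_n^\nu u_n\to\nabla u$ in distributions and hence weakly in $L^p$. Finally, $u\in W^{1,p}(\R^d)$ vanishes outside the Lipschitz domain $\Omega$.
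\end{proof}

\section{Rigidity results}\label{sec:rigidity}

Consider the ratio
\[
\rho(\xi)=\frac{|\lambda^\nu(\xi)\cdot\lambda^\nu(\xi)|}{|\lambda^\nu(\xi)|^2}\in[0,1].
\]
It vanishes exactly when the real and imaginary parts of $\lambda^\nu(\xi)$ are orthogonal and of equal length.

\begin{definition}
The kernel $w$ is \emph{nonresonant} if
\[
\liminf_{|\xi|\to0}\rho(\xi)>0\qquad\text{and}\qquad\liminf_{|\xi|\to\infty}\rho(\xi)>0 .
\]
Otherwise it is \emph{resonant}.
\end{definition}

By \eqref{eq:symm}, this property does not depend on $\nu$. For a real matrix $H$ we abbreviate
\[
\sD(H)=\dist(I+H,\SO).
\]

\begin{theorem}\label{thm:rigidity}
Let $w$ satisfy \eqref{eq:kernel} and let $1<p<\infty$.
\begin{enumerate}
\item There is a constant $C$ such that
\[
\|\cG^\nu_wu\|_p\le C\,\|\sD(\cG^\nu_wu)\|_p\qquad\text{for all }u\in C_c^\infty(\R^d;\R^d)
\]
if and only if $w$ is nonresonant.
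\item Whether or not $w$ is resonant, all $u\in C_c^\infty(\R^d;\R^d)$ satisfy
\[
\|\cG^\nu_wu\|_p\le C(d,p)\bigl(\|\sD(\cG^\nu_wu)\|_p+\|\sD(\cG^{-\nu}_wu)\|_p\bigr).
\]
\end{enumerate}
\end{theorem}

Both inequalities extend to $\cS^p_w(\R^d)$ by density. Before proving the theorem, we test the condition on the standard kernels.

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item If $\int(1+|z|)w\,dz<\infty$, then $w$ is nonresonant.
\item Let $w(z)=|z|^{-d-s}\zeta(z)$ with $0<s<1$. Assume that $\zeta\equiv1$, or that $\zeta\ge0$ is radial, bounded, compactly supported, and continuous and positive at $0$. Then $w$ is resonant if and only if $s=s_*$, where $s_*\approx0.425$ is the unique solution in $(0,1)$ of
\begin{equation}\label{eq:sstar}
\sqrt\pi\,\tan\Bigl(\frac{\pi s}2\Bigr)\frac{\Gamma(1+\frac s2)}{\Gamma(\frac12+\frac s2)}=1 .
\end{equation}
\end{enumerate}
\end{proposition}

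\begin{proof}
If $\int|z|w<\infty$, then $\lambda(\xi)=ic\,\xi+o(|\xi|)$ at the origin, with $c>0$. If $\int w<\infty$, then $\lambda(\xi)\to-c'\nu$ at infinity, with $c'>0$, by the Riemann--Lebesgue lemma. In each case $\rho\to1$. This proves (1).

Let $\lambda_s$ be the symbol for $\zeta\equiv1$, which is homogeneous of degree $s$. For compactly supported $\zeta$ we have $\rho\to1$ at the origin. Also $t^{-s}\lambda(t\omega)\to\zeta(0)\lambda_s(\omega)$ uniformly for $|\omega|=1$ as $t\to\infty$, by dominated convergence. In both cases, then, $w$ is resonant if and only if $\lambda_s(\omega)\cdot\lambda_s(\omega)=0$ for some unit vector $\omega$. So we may take $\zeta\equiv1$.

We use polar coordinates and the formula
\[
\int_0^\infty(e^{ibr}-1)\frac{dr}{r^{1+s}}=\frac{\Gamma(1-s)}s|b|^s\Bigl(-\cos\frac{\pi s}2+i\sgn(b)\sin\frac{\pi s}2\Bigr).
\]
They give
\[
\frac\beta\alpha=\tan\Bigl(\frac{\pi s}2\Bigr)\,\frac{\int_{\Sp^{d-1}}|\theta_1|^{1+s}\,d\theta}{\int_{\Sp^{d-1}}|\theta_1|^s|\theta_2|\,d\theta}>0 .
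\]
The two integrands are homogeneous of the same degree, so the sphere may be replaced by $\R^d$ with Gaussian measure. It follows that $\beta/\alpha$ is the left side of \eqref{eq:sstar}. This expression increases strictly from $0$ to $\infty$, because $\log\Gamma$ is convex. For $\omega\perp\nu$ we have $\lambda_s\cdot\lambda_s=\alpha^2-\beta^2$, which vanishes exactly when $s=s_*$.

It remains to exclude zeros with $\omega\cdot\nu\ne0$. Since $\beta>0$, it suffices to show that $\omega\cdot\Re\lambda_s(\omega)\neq0$. By oddness,
\[
-\omega\cdot\Re\lambda_s(\omega)=\int_{z\cdot\omega>0}\sgn(z\cdot\nu)\,\frac{z\cdot\omega}{|z|}\bigl(1-\cos(z\cdot\omega)\bigr)w\,dz .
\]
Write $z=t\omega+z'$ with $z'\perp\omega$, and symmetrize under $z'\mapsto-z'$. This replaces $\sgn(z\cdot\nu)$ by $\sgn(\omega\cdot\nu)$ times the indicator function of $\{|z'\cdot\nu|<t|\omega\cdot\nu|\}$. Hence the integral is not zero.
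\end{proof}

\subsection{Estimates in $L^2$}
For real matrices define
\[
Q(H)=(\tr H)^2-\tr(H^2),\qquad\sN(H)=-\tfrac12\pi(H)^T\pi(H),
\]
where $\pi$ is the nearest point projection onto the ball $\{|H|\le2\sqrt d\}$. The map $\sN$ is Lipschitz, and $|\sN(H)|\le C\min(|H|^2,1)$. The form $Q$ is a classical null Lagrangian. In the plane it equals $2\det$; compare the planar rigidity estimate in \cite{LM}.

\begin{lemma}\label{lem:algebra}
For all $H\in\R^{d\times d}$, with $C=C(d)$,
\begin{align}
|H|^2-Q(H)&\le C|H|\,\sD(H),\label{eq:a1}\\
|\sym H-\sN(H)|&\le C\,\sD(H),\label{eq:a2}\\
|H|^2+2\tr H&\le2\sqrt d\,\sD(H)+\sD(H)^2.\label{eq:a3}
\end{align}
\end{lemma}

\begin{proof}
Choose $R\in\SO$ such that $H'=R-I$ satisfies $|H-H'|=\sD(H)\le|H|$. The rotation $R$ is an orthogonal sum of an identity block and planar rotations by angles $t_k$. With $c_k=2-2\cos t_k\ge0$ we have
\[
\tr H'=-\sum c_k,\qquad\tr(H'^2)=\sum(c_k^2-2c_k),\qquad|H'|^2=2\sum c_k .
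\]
Hence $|H'|^2-Q(H')\le0$. Since this is a quadratic form and $|H'|\le2|H|$, we get \eqref{eq:a1}. The identity $R^TR=I$ says that $\sym H'=\sN(H')$, which gives \eqref{eq:a2}. Finally, the left side of \eqref{eq:a3} equals $|I+H|^2-d$, and $|I+H|\le\sqrt d+\sD(H)$.
\end{proof}

The next lemma shows that a bounded range of scales is always rigid, whatever the values of $\rho$ there.

\begin{lemma}\label{lem:annulus}
Let $0<r<1$ and $H\in L^2(\R^d;\R^{d\times d})$. Suppose that $\hat H$ is supported in $\{r\le|\xi|\le1/r\}$ and has rank at most one almost everywhere. Then $\|H\|_2\le C(d,r)\|\sD(H)\|_2$.
\end{lemma}

\begin{proof}
Choose a real Schwartz function $\kappa$ with $\kappa(0)\ne0$, $\int\kappa^2=1$ and $\hat\kappa$ supported in $B_{r/4}$. For fixed $x$, the function $\kappa(x-\cdot)H$ has spectrum in $B_{2/r}$, so its supremum is controlled by its $L^2$ norm. Evaluating it at $x$ gives
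\[
|H(x)|^2\le C\,(\kappa^2*|H|^2)(x).
\]
Moreover $\kappa^2*\tr H=0$, because the two spectra are disjoint. Put $\Theta=(\kappa^2*\sD(H)^2)^{1/2}$, so that $\|\Theta\|_2=\|\sD(H)\|_2$. By \eqref{eq:a3} and the Cauchy--Schwarz inequality,
\[
|H|^2\le C\,\kappa^2*(|H|^2+2\tr H)\le C(\Theta+\Theta^2).
\]
Therefore $\min(|H|^2,1)\le C\Theta$, and \eqref{eq:a2} gives $|\sym H|\le C(\sD(H)+\Theta)$. For complex vectors, $2|\sym(a\otimes b)|^2=|a|^2|b|^2+|a\cdot\bar b|^2$. Hence $\|H\|_2\le\sqrt2\,\|\sym H\|_2$ by Plancherel's theorem, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:L2}
For $p=2$, the inequality in Theorem~\ref{thm:rigidity}(2) holds for every $w$, and the inequality in Theorem~\ref{thm:rigidity}(1) holds for nonresonant $w$.
\end{lemma}

\begin{proof}
Let $H=\cG^\nu u$ and $H^-=\cG^{-\nu}u$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\int Q(H)\,dx=(2\pi)^{-d}\int\bigl(|\hat u\cdot\lambda|^2-|\hat u\cdot\bar\lambda|^2\bigr)\,d\xi .
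\end{equation}
Since $\lambda^{-\nu}=-\overline{\lambda^\nu}$, we have $\int Q(H^-)=-\int Q(H)$ and $\|H^-\|_2=\|H\|_2$. Integrating \eqref{eq:a1} for $H$ and for $H^-$ and adding proves the first assertion.

The Hermitian form $b\mapsto|b\cdot\lambda|^2-|b\cdot\bar\lambda|^2$ has rank at most two and trace zero. The trace of its square is $2|\lambda|^4-2|\lambda\cdot\lambda|^2$. Its largest eigenvalue is therefore $|\lambda|^2\sqrt{1-\rho^2}\le|\lambda|^2(1-\rho^2/2)$. From \eqref{eq:planch} and \eqref{eq:a1} we obtain
\[
\int\rho^2|\hat H|^2\,d\xi\le C\|H\|_2\|\sD(H)\|_2 .
\]
Let $w$ be nonresonant, and choose $r$ such that $\rho$ is bounded below outside the annulus $\{r\le|\xi|\le1/r\}$. Write $H=H_0+H_1$, where $\hat H_0$ is the restriction of $\hat H$ to this annulus. Then $\|H_1\|_2^2\le C\|H\|_2\|\sD(H)\|_2$. By Lemma~\ref{lem:annulus},
\[
\|H_0\|_2\le C\|\sD(H_0)\|_2\le C\bigl(\|\sD(H)\|_2+\|H_1\|_2\bigr).
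\]
Since $\sD(H)\le|H|$, these two bounds give $\|H\|_2^2\le C\|H\|_2\|\sD(H)\|_2$.
\end{proof}

\subsection{Change of exponent}
We now iterate Korn's inequality on the quadratic remainder in \eqref{eq:a2}. A related bootstrap is used for classical gradients in \cite{CDM}.

Let $\Lambda$ be the multiplier operator given by $\widehat{\Lambda H}=-(\hat H\mu)\otimes\bar m$. It is bounded on every $L^r$, $1<r<\infty$, and $\Lambda\cG^\nu u=\cG^{-\nu}u$. Let $\cE(H)$ denote either $\sD(H)$ or $\sD(H)+\sD(\Lambda H)$. In both cases $\cE(0)=0$, $\cE\ge\sD$, and $\cE:L^r\to L^r$ is Lipschitz with constant $C(d,r)$.

\begin{lemma}\label{lem:extrap}
Let $1<p,q<\infty$. If $\|H\|_q\le A\|\cE(H)\|_q$ on $X_q$, then $\|H\|_p\le C\|\cE(H)\|_p$ on $X_p$, where $C=C(d,p,q,A)$.
\end{lemma}

\begin{proof}
We may assume $p\neq q$. Let $0\ne H\in X_p$, and define $V$ and $\ep$ by $\int|H|^p=V$ and $\int\cE(H)^p=\ep V$. We have to bound $\ep$ from below.

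The map $T=K\circ\sN$ is Lipschitz on $L^p$. Since $H=K(\sym H)$, inequality \eqref{eq:a2} gives $\int|TH-H|^p\le C\ep V$. Fix $k$ with $2^k>p$ and put $\tilde H=T^kH$. Then
\begin{equation}\label{eq:close}
\int|\tilde H-H|^p\le C\ep V,\qquad\int\cE(\tilde H)^p\le C\ep V .
\end{equation}
We claim that $T^jH\in X_r$ and $\int|T^jH|^r\le C_{j,r}V$ whenever $j\ge1$ and $\max(1,2^{-j}p)<r<\infty$. For $j=1$ this follows from Theorem~\ref{thm:korn} and the bound $|\sN(H)|^r\le C\min(|H|^{2r},1)\le C|H|^p$. The inductive step follows in the same way from $|\sN(T^jH)|^r\le C|T^jH|^{2r}$. Thus, for every $r\in(1,\infty)$,
\begin{equation}\label{eq:allr}
\tilde H\in X_r,\qquad\int|\tilde H|^r+\int\cE(\tilde H)^r\le C_rV .
\end{equation}
Choose $r$ such that $q$ lies strictly between $p$ and $r$. H\"older's inequality with \eqref{eq:close} and \eqref{eq:allr} gives $\int\cE(\tilde H)^q\le C\ep^\theta V$ for some $\theta>0$. By hypothesis, $\int|\tilde H|^q\le C\ep^\theta V$. Now choose $r$ such that $p$ lies strictly between $q$ and $r$. In the same way, $\int|\tilde H|^p\le C\ep^{\theta'}V$ for some $\theta'>0$. By \eqref{eq:close}, $V\le C(\ep+\ep^{\theta'})V$, which bounds $\ep$ from below.
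\end{proof}

\subsection{Flexibility for resonant kernels}
By a trigonometric polynomial we mean a finite linear combination of functions $e^{i\xi\cdot x}$ with arbitrary $\xi\in\R^d$. We write $\langle h\rangle$ for the mean value of an almost periodic function $h$. Recall that $h(\cdot/\delta)\to\langle h\rangle$ weakly-$*$ in $L^\infty$ as $\delta\to0$.

Let $v$ be a trigonometric polynomial, $\psi\in C_c^\infty(\R^d)$, and $\psi_\delta=\psi(\delta\,\cdot)$. Since $\|\psi_\delta(\cdot+z)-\psi_\delta\|_q\le C\delta^{-d/q}\min(1,\delta|z|)$, we have
\begin{equation}\label{eq:cutoff}
\|\cG(\psi_\delta v)-\psi_\delta\cG v\|_q\le C_\psi\|v\|_\infty\,\delta^{-d/q}\,\Phi(\delta),\qquad1\le q\le\infty .
\end{equation}
The following construction is in the spirit of convex integration. The sequence $f_k$ in its proof is the walk on circles in the unit disc, which is an analytic martingale in the sense of \cite{Edgar}.

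\begin{lemma}\label{lem:flex}
Let $w$ be resonant. Then there is an orthogonal projection $\Pi$ of rank two with the following property. Put $F_r=I-(1-r)\Pi$. For all $r\in(0,1)$ and $\ep>0$, there is a trigonometric polynomial $v:\R^d\to\R^d$ such that
\[
\|\cG^\nu v\|_\infty\le3,\qquad\bigl\langle\dist^2(F_r+\cG^\nu v,\SO)\bigr\rangle\le\ep .
\]
\end{lemma}

\begin{proof}
\textbf{Step I.} There is a sequence of frequencies, tending either to $0$ or to $\infty$, along which $\rho\to0$. By Lemma~\ref{lem:symbol}(1), we may assume that $m$ converges along it to a nonzero vector $m_*$. Since $m_*\cdot m_*=0$, we have $m_*=\gamma(\tau_1-i\tau_2)$ with $\gamma>0$ and $\tau_1,\tau_2$ orthonormal. Define
\[
\Pi=\tau_1\otimes\tau_1+\tau_2\otimes\tau_2,\qquad
J(c)=\Re\bigl[c\,(\tau_1+i\tau_2)\otimes(\tau_1-i\tau_2)\bigr],\quad c\in\mathbb C .
\]
Then $J$ is real linear, $J(1)=\Pi$ and $|J(c)|=\sqrt2|c|$. If $|c|=1$, then $I-\Pi+J(c)\in\SO$. Consequently
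\begin{equation}\label{eq:J}
\dist(F_r+J(c),\SO)\le\sqrt2\,\bigl|1-|r+c|\bigr|\qquad\text{for all }c\in\mathbb C.
\end{equation}

\textbf{Step II.} Define continuous functions $f_k(\theta_1,\dots,\theta_k)$ on the torus, with normalized measure, by
\[
f_0=r,\qquad f_k=f_{k-1}+(1-|f_{k-1}|)\,e^{i\theta_k}.
\]
Then $|f_k|\le1$, and by orthogonality $\|f_k\|_{L^2}^2=\|f_{k-1}\|_{L^2}^2+\|1-|f_{k-1}|\|_{L^2}^2$. Hence $\|1-|f_k|\|_{L^2}\to0$. Given $\ep'>0$, fix $N\ge1$ with $\|1-|f_N|\|_{L^2}\le\ep'$. Approximate each $1-|f_{k-1}|$ uniformly by a trigonometric polynomial in $\theta_1,\dots,\theta_{k-1}$. We obtain a finite sum
\[
g(\theta)=\sum_{j\in\mathcal J}c_je^{ij\cdot\theta},\qquad\|r+g-f_N\|_\infty\le\ep',
\]
in which the last nonzero entry of every $j\in\mathcal J\subset\mathbb Z^N\setminus\{0\}$ equals $1$.

\textbf{Step III.} From the sequence in Step I, select $\eta^n_1,\dots,\eta^n_N$ such that $m(\eta_k^n)\to m_*$ and $|\eta^n_k|/|\eta^n_{k+1}|\to0$ as $n\to\infty$. This is possible whether the sequence tends to $0$ or to $\infty$. If $j\in\mathbb Z^N$ has last nonzero entry $j_k$, then
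\[
\xi^n_j:=\sum_lj_l\eta_l^n=j_k\eta^n_k+o(|\eta^n_k|).
\]
This has two consequences. First, $\xi_j^n\ne0$ for large $n$. So if $\theta^n(x)=(\eta_k^n\cdot x)_{k=1}^N$, then $\langle h\circ\theta^n\rangle\to\int_{\mathbb T^N}h$ for every character $h$, and hence for every continuous $h$. Second, $m(\xi^n_j)\to m_*$ for $j\in\mathcal J$, by Lemma~\ref{lem:symbol}(2). Therefore
\[
v_n(x)=\Re\sum_{j\in\mathcal J}\frac{c_j\,e^{i\xi^n_j\cdot x}}{\gamma\,\Phi(|\xi_j^n|)}\,(\tau_1+i\tau_2)
\]
satisfies $\|\cG v_n-J(g\circ\theta^n)\|_\infty\to0$. Using \eqref{eq:J}, we conclude that
\[
\limsup_n\|\cG v_n\|_\infty\le\sqrt2(2+\ep'),\qquad
\limsup_n\bigl\langle\dist^2(F_r+\cG v_n,\SO)\bigr\rangle\le8\ep'^2 .
\]
It remains to take $\ep'$ small and $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Part (2) and the sufficiency in part (1) follow from Lemmas~\ref{lem:L2} and~\ref{lem:extrap}.

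Suppose that the inequality in part (1) holds for some $p$. By Lemma~\ref{lem:extrap} it holds for $p=2$, with some constant $A$. Apply it to $\psi_\delta v$, where $v$ is a real trigonometric polynomial and $\psi\in C_c^\infty(B_1;[0,1])$. Multiply by $\delta^{d/2}$, let $\delta\to0$ using \eqref{eq:cutoff}, and then let $\psi$ increase to $1$ on $B_1$. The result is
\begin{equation}\label{eq:means}
\langle|\cG v|^2\rangle\le A^2\langle\sD(\cG v)^2\rangle .
\end{equation}
If $w$ were resonant, we could take $v$ from Lemma~\ref{lem:flex}. Since $\langle\cG v\rangle=0$ and rotations have norm $\sqrt d$,
\[
\langle|\cG v|^2\rangle=\langle|F_r+\cG v|^2\rangle-|F_r|^2\to d-|F_r|^2=2(1-r^2)\qquad\text{as }\ep\to0 .
\]
On the other hand, $\langle\sD(\cG v)^2\rangle^{1/2}\le|I-F_r|+\sqrt\ep=\sqrt2(1-r)+\sqrt\ep$. So \eqref{eq:means} would give $1+r\le A^2(1-r)$ for all $r\in(0,1)$, which is impossible.
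\end{proof}

\section{Application I: The correspondence model with a fixed direction}\label{sec:fixed}

In this section $w$ is supported in $\overline B_1$ and normalized by $\int|z|w=2d$. For $0<\delta\le1$ let $w_\delta=\delta^{-d-1}w(\cdot/\delta)$ and $\cG_\delta=\cG^\nu_{w_\delta}$. These kernels satisfy Assumption~\ref{ass:wn} along any sequence $\delta\to0$, and
\begin{equation}\label{eq:scaling}
\cG_\delta\bigl(\delta u(\cdot/\delta)\bigr)=(\cG u)(\cdot/\delta),\qquad\text{where }\cG=\cG^\nu_w .
\end{equation}
Given a Borel function $W:\R^{d\times d}\to[0,\infty]$, we compare
\[
E^\nu_\delta(y)=\int_UW(\cG_\delta y)\,dx\qquad\text{and}\qquad E(y)=\int_UW(\nabla y)\,dx .
\]
For a Lipschitz map $y:\R^d\to\R^d$, the least energy with exterior values $y$ is
\[
\mathcal I_\delta(y)=\inf\{E_\delta^\nu(y+u):\ u\in\cS^2_{w_\delta}(\Omega)\}.
\]
We write $y_F(x)=Fx$.

\subsection{Small strains}

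\begin{assumption}\label{ass:W1}
$W$ is of class $C^2$ near $I$, $W(I)=0$, and there is $c_W>0$ such that $W(F)\ge c_W\dist^2(F,\SO)$ for all $F$.
\end{assumption}

\begin{theorem}\label{thm:small}
Let $W$ satisfy Assumption~\ref{ass:W1}.
\begin{enumerate}
\item If $w$ is nonresonant, there is $\eta=\eta(w,W)>0$ with the following property. Let $y$ be Lipschitz with $\|\nabla y-I\|_\infty\le\eta$ and $\operatorname{div}DW(\nabla y)=0$ in $\Omega$. Then $\mathcal I_\delta(y)\to E(y)$ as $\delta\to0$. If $y_\delta\in y+\cS^2_{w_\delta}(\Omega)$ and $E^\nu_\delta(y_\delta)-\mathcal I_\delta(y)\to0$, then
\[
y_\delta\to y\quad\text{and}\quad\cG_\delta y_\delta\to\nabla y\qquad\text{in }L^2(U).
\]
If $y$ is affine, it is the unique minimizer for every $\delta$.
\item Let $w$ be resonant, and suppose also that $W$ is finite and continuous and vanishes on $\SO$. Then the matrices $F_r$ of Lemma~\ref{lem:flex} satisfy
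\[
\limsup_{\delta\to0}\mathcal I_\delta(y_{F_r})\le|U\setminus\Omega|\,W(F_r)<E(y_{F_r})\qquad\text{for all }r\in(0,1).
\]
In particular, the conclusion of (1) fails for every $\eta>0$.
\end{enumerate}
\end{theorem}

The last statement of (1) is the Cauchy--Born rule near the identity. Its proof follows the strategy developed for lattices in \cite{FT,CDKM}. In (2), the term $|U\setminus\Omega|W(F_r)$ is the energy of the prescribed exterior values, so the compressed body itself stores no energy. For this part we need a test function estimate.

\begin{lemma}\label{lem:upper}
Let $W$ be finite and continuous, and let $v:\R^d\to\R^d$ be a trigonometric polynomial. Then, for every $F$,
\[
\limsup_{\delta\to0}\mathcal I_\delta(y_F)\le|U\setminus\Omega|\,W(F)+|\Omega|\,\langle W(F+\cG v)\rangle .
\]
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(\Omega;[0,1])$ and $u_\delta=\delta\psi\,v(\cdot/\delta)$. By \eqref{eq:scaling} and \eqref{eq:cutoff}, $\cG_\delta u_\delta-\psi\,(\cG v)(\cdot/\delta)\to0$ uniformly. On the set $\{x\in\Omega:\psi(x)\ne1\}$, the function $W(F+\psi(\cG v)(\cdot/\delta))$ is bounded independently of $\psi$ and $\delta$. Let $\delta\to0$, and then let the measure of this set tend to zero.
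\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
(1) We first claim that for every $\ep>0$ there is $\eta'>0$ such that, for $|F-I|\le\eta'$ and all $H$,
\begin{equation}\label{eq:pointwise}
W(F+H)-W(F)-DW(F):H\ge c_W\sD(H)^2-\ep|H|^2 .
\end{equation}
Let $W$ be $C^2$ near the closed ball of radius $2r_0$ about $I$, and let $\eta'\le r_0$. Note that $DW(I)=0$. For $|H|\le r_0$ the left side equals $\int_0^1(1-t)D^2W(F+tH)[H,H]\,dt$. By uniform continuity of $D^2W$, it differs by at most $\ep|H|^2$ from its value at $F=I$ when $\eta'$ is small. That value is $W(I+H)\ge c_W\sD(H)^2$. For $|H|\ge r_0$ we have
\[
W(F+H)\ge c_W\bigl(\sD(H)^2-2\eta'|H|\bigr),\qquad W(F)+|DW(F)||H|\le C\eta'|H| .
\]
Since $|H|\le|H|^2/r_0$, the claim follows.

By \eqref{eq:scaling}, Theorem~\ref{thm:rigidity}(1) with $p=2$ holds for all $w_\delta$ with the same constant $A$. Take $\ep=c_W/(2A^2)$ and $\eta=\eta'/d$. Then $|\cG_\delta y-I|\le d\eta=\eta'$. Integrating \eqref{eq:pointwise} gives, for all $u\in\cS^2_{w_\delta}(\Omega)$,
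\begin{equation}\label{eq:relative}
E^\nu_\delta(y+u)\ge E^\nu_\delta(y)+\int_UDW(\cG_\delta y):\cG_\delta u\,dx+\ep\|\cG_\delta u\|_2^2 .
\end{equation}
If $y$ is affine, the integral vanishes because $\int\cG_\delta u=0$. Then $y$ is the unique minimizer, by Lemma~\ref{lem:compact}.

In general, let $u_\delta=y_\delta-y$. Since $E_\delta^\nu(y_\delta)\le E_\delta^\nu(y)+o(1)$, \eqref{eq:relative} shows that $\cG_\delta u_\delta$ is bounded in $L^2$ as $\delta\to0$. By Lemma~\ref{lem:compact}, every sequence $\delta\to0$ has a subsequence along which $u_\delta\to u\in W_0^{1,2}(\Omega)$ and $\cG_\delta u_\delta\rightharpoonup\nabla u$. Apply \eqref{eq:consistent} to a cutoff of $y$. It gives $\cG_\delta y\to\nabla y$ and hence $DW(\cG_\delta y)\to DW(\nabla y)$ in $L^2(U)$, and also $E_\delta^\nu(y)\to E(y)$. So the integral in \eqref{eq:relative} tends to $\int DW(\nabla y):\nabla u=0$. It follows that $\|\cG_\delta u_\delta\|_2\to0$, that $u=0$, and that $E^\nu_\delta(y_\delta)\to E(y)$. This proves (1).

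(2) On a bounded set of matrices, $W\le\ep'+C_{\ep'}\dist^2(\cdot,\SO)$ for every $\ep'>0$. So Lemma~\ref{lem:flex} makes $\langle W(F_r+\cG v)\rangle$ arbitrarily small, and Lemma~\ref{lem:upper} gives the first inequality. The second holds because $W(F_r)>0$.
\end{proof}

\subsection{Large strains}
Away from the identity, nonresonance no longer helps. Fix a unit vector $\tau\perp\nu$ and let
\[
F_*=I-\nu\otimes\nu-\tau\otimes\tau .
\]

\begin{theorem}\label{thm:collapse}
For every $w$ there are a matrix $G$ with $\det G=1$ and a trigonometric polynomial $v$ such that
\[
\cG^\nu_w(y_{F_*}+v)(x)\in\SO\,G\qquad\text{for all }x\in\R^d .
\]
If $w$ is integrable, one can take $G=I$.

Let $W$ be finite, polyconvex and frame-indifferent, with $W(G)<W(F_*)$. Then, for all $F$ in a neighborhood of $F_*$,
\[
\limsup_{\delta\to0}\mathcal I_\delta(y_F)<E(y_F)=\min\{E(y_F+u):\ u\in W_0^{1,\infty}(\Omega)\}.
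\]
\end{theorem}

\begin{proof}
As $t\to0$ we have $\beta(t)=t+o(t)$ and $\alpha(t)=O(t^2)$. Choose $t$ with $\beta(t)>0$. If $w$ is integrable, then $\beta\to0$ and $\alpha\to c>0$ as $t\to\infty$, so we can choose $t$ with $\alpha(t)=\beta(t)$. Put $\vartheta=t\,x\cdot\tau$ and
\[
v(x)=\frac{-\nu\cos\vartheta+\tau\sin\vartheta}{\sqrt{\alpha\beta}},\qquad
G=F_*+\sqrt{\alpha/\beta}\;\nu\otimes\nu+\sqrt{\beta/\alpha}\;\tau\otimes\tau .
\]
By \eqref{eq:alphabeta},
\[
\cG v=\sqrt{\alpha/\beta}\,(\nu\cos\vartheta-\tau\sin\vartheta)\otimes\nu+\sqrt{\beta/\alpha}\,(\nu\sin\vartheta+\tau\cos\vartheta)\otimes\tau .
\]
Thus $F_*+\cG v=R(\vartheta)G$, where $R(\vartheta)$ is a rotation in the plane of $\nu$ and $\tau$.

By frame indifference, $\langle W(F_*+\cG v)\rangle=W(G)<W(F_*)$. A finite polyconvex function is continuous, so $\langle W(F+\cG v)\rangle<W(F)$ for $F$ near $F_*$. Lemma~\ref{lem:upper} gives the strict inequality. The equality holds because polyconvex functions are quasiconvex.
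\end{proof}

Every neighborhood of $F_*$ contains matrices with positive determinant. For an integrable kernel, the hypothesis $W(G)<W(F_*)$ holds whenever the zero set of $W$ is $\SO$, and $y_{F_*}+v$ is an exact zero-energy mode. For an arbitrary kernel, the hypothesis holds for $W(F)=|F|^{2d}+L(\det F-1)^2$ with $L$ large.

\section{Application II: The averaged model and its hyperelastic limit}\label{sec:average}

\subsection{The convergence theorem}
Theorem~\ref{thm:rigidity}(2) suggests using several half-spaces at once. Let $w_n$ satisfy Assumption~\ref{ass:wn}, and define
\[
E_n(y)=\fint_{\Sp^{d-1}}\int_UW(\cG_n^\nu y)\,dx\,d\nu .
\]
Let $M_kF$ be the array of $k\times k$ minors of $F$.

\begin{assumption}\label{ass:W2}
$W(F)=g(M_1F,\dots,M_dF)$, where $g$ is convex and continuous with values in $[0,\infty]$. There are $c,C>0$ and exponents $p_1,\dots,p_d\in(1,\infty)$ such that
\[
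W(F)\ge c\sum_{k=1}^d|M_kF|^{p_k}-C,\qquad p:=p_1\ge d-1,\qquad p_k\ge p':=\frac p{p-1}\ \text{ for }k<d .
\]
\end{assumption}

For $d=3$ these are the exponents in Ball's existence theorem \cite{Ball}. In every dimension, the coercivity condition holds with $p_k=p/k$ if $W(F)\ge c|F|^p-C$ and $p>d$.

Fix a Lipschitz map $y_0$. We take it compactly supported, since only its values in $U+\overline B_1$ enter the energy. The admissible classes are
\[
\cA_n=y_0+\cS^p_{w_n}(\Omega),\qquad\cA=y_0+W_0^{1,p}(\Omega)\subset\cA_n .
\]
We extend $E_n$ and $E$ by $+\infty$ to the rest of $L^p$.

\begin{theorem}\label{thm:average}
Let Assumptions~\ref{ass:wn} and~\ref{ass:W2} hold.
\begin{enumerate}
\item If $w_n$ is integrable, then $E_n$ attains its infimum on $\cA_n$.
\item Every sequence $y_n\in\cA_n$ with $\sup_nE_n(y_n)<\infty$ is precompact in $L^p$. If it converges to $y$, then $y\in\cA$ and $E(y)\le\liminf_nE_n(y_n)$.
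\item If $W(F)\le C(1+|F|^p)$, then $E_n(y)\to E(y)$ for every $y\in\cA$, and hence $E_n$ $\Gamma$-converges to $E$ in $L^p$. Without this bound, $E_n(y)\to E(y)$ for every $y$ in
\[
\cA_{\rm reg}=\{y\in\cA\cap C^1(\R^d;\R^d):\ W(\nabla y)<\infty\text{ on }\overline U\}.
\]
\item Suppose that $W(F)\le C(1+|F|^p)$, or that $\inf_{\cA_{\rm reg}}E=\inf_\cA E<\infty$. Then $\inf_{\cA_n}E_n\to\min_\cA E$. Every sequence with $E_n(y_n)-\inf_{\cA_n}E_n\to0$ has a subsequence that converges in $L^p$ to a minimizer of $E$.
\end{enumerate}
\end{theorem}

No singularity, monotonicity, smoothness or scaling is required of the kernels. The theorem applies to the function $W$ at the end of Section~\ref{sec:fixed}, for which the model with a fixed direction has the wrong limit.

\subsection{Averaged minors}
For scalar $v$ we regard $\cG^\nu v$ as a vector. The $k\times k$ minors of $\cG^\nu y$ are then the components of the exterior products $\cG^\nu y^{i_1}\wedge\dots\wedge\cG^\nu y^{i_k}$.

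\begin{lemma}\label{lem:null}
Let $w$ have compact support and let $2\le k\le d$. For $v_1,\dots,v_k\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:null}
\fint_{\Sp^{d-1}}\int_{\R^d}\cG^\nu v_1\wedge\dots\wedge\cG^\nu v_k\,dx\,d\nu=0 .
\end{equation}
The identity remains true for compactly supported $v_j\in\cS^p_w(\R^d)$, provided that $p\ge k-1$ and $\cG^\nu v_2\wedge\dots\wedge\cG^\nu v_k\in L^{p'}(\R^d\times\Sp^{d-1})$.
\end{lemma}

\begin{proof}
By Fourier inversion, the left side of \eqref{eq:null} is a constant times the integral of $\hat v_1(\xi_1)\cdots\hat v_k(\xi_k)\,\Xi$ over $\{\xi_1+\dots+\xi_k=0\}$, where
\[
\Xi=\fint_{\Sp^{d-1}}\lambda^\nu(\xi_1)\wedge\dots\wedge\lambda^\nu(\xi_k)\,d\nu .
\]
The vectors $\xi_j$ are linearly dependent. Choose an orthonormal basis $e_1,\dots,e_d$ such that they lie in the span of $e_1,\dots,e_{k-1}$. For $l\ge k$, the reflection $O_l$ in the hyperplane $e_l^\perp$ fixes every $\xi_j$. By \eqref{eq:symm}, $O_l\lambda^\nu(\xi_j)=\lambda^{O_l\nu}(\xi_j)$. Since the measure on the sphere is invariant, the action of $O_l$ on $k$-vectors fixes $\Xi$. Now every basis element $e_{l_1}\wedge\dots\wedge e_{l_k}$ with $l_1<\dots<l_k$ has $l_k\ge k$, and $O_{l_k}$ changes its sign. So all coefficients of $\Xi$ vanish.

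For the extension, first keep $v_1$ smooth and mollify $v_2,\dots,v_k$. By Theorem~\ref{thm:korn}, their gradients converge in $L^p$ uniformly in $\nu$, and they are supported in a fixed ball. As $p\ge k-1$, their exterior product converges in $L^1(\R^d\times\Sp^{d-1})$. Then mollify $v_1$ and use H\"older's inequality.
\end{proof}

With this identity, the classical induction for the weak continuity of minors \cite{Ball} can be carried out on the averages.

\begin{lemma}\label{lem:weak}
Let $y_n\in\cA_n$, $\sup_nE_n(y_n)<\infty$ and $y_n\to y$ in $L^p$. Then $y\in\cA$, and for $1\le k\le d$,
\[
\fint_{\Sp^{d-1}}M_k(\cG^\nu_ny_n)\,d\nu\rightharpoonup M_k(\nabla y)\qquad\text{in }L^{p_k}(\R^d).
\]
\end{lemma}

\begin{proof}
Outside $U$ we have $\cG^\nu_ny_n=\cG_n^\nu y_0$, which is uniformly bounded and supported in a fixed ball. So $M_k(\cG_n^\nu y_n)$ is bounded in $L^{p_k}(\R^d\times\Sp^{d-1})$, and it suffices to prove convergence in distributions. By Theorem~\ref{thm:korn}, $\|\cG_n^\nu y_n\|_p$ is bounded uniformly in $n$ and $\nu$. Lemma~\ref{lem:compact} and \eqref{eq:consistent} give $y\in\cA$ and $\cG_n^\nu y_n\rightharpoonup\nabla y$ for every $\nu$. By dominated convergence, this proves the case $k=1$.

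Let $k\ge2$ and assume the result for $k-1$. Fix indices $i_1,\dots,i_k$, and put $v_n=y_n^{i_1}$, $v=y^{i_1}$ and
\[
\omega_n^\nu=\cG_n^\nu y_n^{i_2}\wedge\dots\wedge\cG_n^\nu y_n^{i_k},\qquad\omega=\nabla y^{i_2}\wedge\dots\wedge\nabla y^{i_k}.
\]
Since $p_{k-1}\ge p'$, the fields $\omega_n^\nu$ are bounded in $L^{p'}(\R^d\times\Sp^{d-1})$, and $\fint\omega_n^\nu\,d\nu\rightharpoonup\omega$ in $L^{p'}$.

For $\psi\in C_c^\infty(\R^d)$ we have $\cG_n^\nu(\psi v_n)=\psi\,\cG_n^\nu v_n+R_n^\nu$, where
\[
R_n^\nu(x)=\int_{z\cdot\nu>0}v_n(x+z)\bigl(\psi(x+z)-\psi(x)\bigr)\frac z{|z|}\,w_n(z)\,dz .
\]
This is immediate for smooth $v_n$ and follows in general by density. Moreover,
\[
\|R^\nu_n-v\,\cG_n^\nu\psi\|_p\le\|\nabla\psi\|_\infty\int\|v_n(\cdot+z)-v\|_p\,|z|\,w_n(z)\,dz\to0 .
\]
Together with \eqref{eq:consistent}, this shows that $R_n^\nu\to v\nabla\psi$ in $L^p$, uniformly in $\nu$. Lemma~\ref{lem:null}, with first function $\psi v_n$, now gives
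\[
\fint\!\!\int\psi\,\cG_n^\nu v_n\wedge\omega_n^\nu\,dx\,d\nu=-\fint\!\!\int R_n^\nu\wedge\omega_n^\nu\,dx\,d\nu\ \longrightarrow\ -\int v\nabla\psi\wedge\omega\,dx .
\]
The classical identity $\int\nabla(\psi v)\wedge\omega\,dx=0$ holds by the same two mollifications as in Lemma~\ref{lem:null}. Hence the limit equals $\int\psi\,\nabla v\wedge\omega\,dx$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
By coercivity and Theorem~\ref{thm:korn},
\begin{equation}\label{eq:coercive}
\sup_\nu\|\cG_n^\nu(y-y_0)\|_p^p\le C\bigl(1+E_n(y)\bigr)\qquad\text{for }y\in\cA_n,
\end{equation}
with $C$ independent of $n$.

(1) We may assume that the infimum is finite. Since $w_n$ is integrable, $\cA_n=y_0+L^p(\Omega)$ and
\[
\cG_n^\nu y=B^\nu y-c_n\,y\otimes\nu,\qquad B^\nu y(x)=\int_{z\cdot\nu>0}y(x+z)\otimes\frac z{|z|}\,w_n(z)\,dz,
\]
with $c_n>0$. Let $y_j$ be a minimizing sequence. By \eqref{eq:coercive} and Lemma~\ref{lem:compact}, we may assume that $y_j\rightharpoonup y\in\cA_n$ in $L^p$. Convolution with an integrable function is a compact map from $L^p(\Omega)$ to $L^p(U)$. Hence $B^\nu y_j\to B^\nu y$ strongly in $L^p(U)$ for each $\nu$.

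The function $f(A,b)=W(A-c_nb\otimes\nu)$ is nonnegative and lower semicontinuous. It is convex in $b$, because all minors of $A-c_nb\otimes\nu$ are affine in $b$. By Ioffe's theorem \cite{Ioffe}, the integral of such a function is lower semicontinuous under strong $L^1$ convergence of $A$ and weak $L^1$ convergence of $b$. Thus $\int_UW(\cG_n^\nu y)\le\liminf_j\int_UW(\cG^\nu_ny_j)$ for every $\nu$. Fatou's lemma in $\nu$ shows that $y$ is a minimizer.

(2) Precompactness follows from \eqref{eq:coercive} and Lemma~\ref{lem:compact}. By Jensen's inequality,
\[
E_n(y_n)\ge\int_Ug\Bigl(\fint M_1(\cG_n^\nu y_n)\,d\nu,\dots,\fint M_d(\cG_n^\nu y_n)\,d\nu\Bigr)\,dx .
\]
The integral of $g$ is convex and strongly lower semicontinuous on $L^1(U)$, hence weakly lower semicontinuous. The conclusion follows from Lemma~\ref{lem:weak}.

(3) For $y\in\cA$, \eqref{eq:consistent} gives $\cG_n^\nu y\to\nabla y$ in $L^p(U\times\Sp^{d-1})$. Under the upper bound, Vitali's theorem gives $E_n(y)\to E(y)$. For $y\in\cA_{\rm reg}$ the convergence of the gradients is uniform. Since $\nabla y(\overline U)$ is a compact subset of the open set $\{W<\infty\}$, we again get $E_n(y)\to E(y)$.

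(4) In either case, (3) gives $\limsup_n\inf_{\cA_n}E_n\le\inf_\cA E<\infty$. Now apply (2) to the subsequences of a sequence of almost minimizers.
\end{proof}

\begin{remark}
In the plane, two opposite directions suffice. Indeed, by \eqref{eq:symm}, $\lambda^\nu(\xi)\wedge\lambda^\nu(-\xi)$ changes sign when $\nu$ is replaced by $-\nu$. So for $d=2$, Lemma~\ref{lem:null} and Theorem~\ref{thm:average} hold with the average over $\Sp^1$ replaced by the average over $\{\nu,-\nu\}$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Half-space gradients are linearly stable for every radial kernel and in every $L^p$, $1<p<\infty$, but this does not determine their behavior in finite elasticity. With a single half-space, geometric rigidity and consistency at small strains are equivalent to nonresonance, and consistency at large strains fails for every kernel. Averaging the energy over the directions restores the null Lagrangians and the polyconvex local limit, without adding a penalty term.

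Several questions are not settled here. We have treated Dirichlet conditions only. We do not know whether Theorem~\ref{thm:average} extends to quasiconvex $W$, or whether the averaged energy has minimizers when the kernel is not integrable. For stored energies that are infinite when $\det F\le0$, our recovery sequences cover only regular deformations. Convergence of minimizers is then conditional on the absence of a Lavrentiev gap.

\appendix
\section{Proof of Lemma~\ref{lem:symbol}}\label{app}

We balance Fourier decay against a slowly growing H\"ormander constant, as in the work on rough singular integrals in \cite{DR,Carbery,Seeger}. The van der Corput lemma and the theorems of Mikhlin and H\"ormander can be found in \cite{Grafakos}. No constant below depends on $w$. By \eqref{eq:symm}, we may fix $\nu$.

Write $w(z)=\bar w(|z|)$ and $d\varpi(r)=\bar w(r)r^{d-1}dr$. Then
\[
\lambda(\xi)=\int_0^\infty\bigl(\sigma(r\xi)-\sigma(0)\bigr)\,d\varpi(r),\qquad
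\sigma(\eta)=\int_{\Sp^{d-1}\cap\{\theta\cdot\nu>0\}}\theta\,e^{i\eta\cdot\theta}\,d\theta,
\]
and
\begin{equation}\label{eq:tail}
\varpi([1/t,\infty))\le\int\min(1,tr)\,d\varpi(r)\le C\Phi(t).
\end{equation}

\textbf{Step I: decay of $\sigma$.} Write $\theta=\nu\cos s+\omega\sin s$, where $0<s<\pi/2$ and $\omega$ is a unit vector orthogonal to $\nu$. For fixed $\omega$ the phase has the form $A\cos(s-s_0)$, with $A^2=(\eta\cdot\nu)^2+(\eta\cdot\omega)^2$. By van der Corput's lemma, the integral in $s$ is at most $CA^{-1/2}$. The function $|\omega_1|^{-1/2}$ is integrable on $\Sp^{d-2}$, which carries counting measure if $d=2$. Integrating in $\omega$, we obtain
\begin{equation}\label{eq:decay}
|\sigma(\eta)|\le C|\eta|^{-1/2}.
\end{equation}

\textbf{Step II: proof of (1).} The upper bound follows from $|e^{i\xi\cdot z}-1|\le2\min(1,|\xi||z|)$. For the lower bound, consider
\[
\nu\cdot\Re\bigl(\sigma(0)-\sigma(\eta)\bigr)=\int_{\theta\cdot\nu>0}(\theta\cdot\nu)\bigl(1-\cos(\eta\cdot\theta)\bigr)\,d\theta .
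\]
This function is continuous, positive for $\eta\ne0$, and at least $c|\eta|^2$ for $|\eta|\le1$. By \eqref{eq:decay}, it has a positive limit at infinity. With $t=|\xi|$ it follows that
\[
|\Re\lambda(\xi)|\ge c\,h(t),\qquad h(t):=\int\min(1,t^2|z|^2)\,w\,dz .
\]
Expanding the sine in the definition of $\beta$ on $\{|z|<1/t\}$ gives
\[
\Bigl|\beta(t)-\frac t{2d}\int_{|z|<1/t}|z|\,w\,dz\Bigr|\le Ch(t).
\]
Hence $\Phi(t)\le t\int_{|z|<1/t}|z|w\,dz+h(t)\le C(|\beta(t)|+h(t))\le C|\lambda(\xi)|$.

\textbf{Step III: approximation by Mikhlin symbols.} Let $\chi$ be as in the proof of Lemma~\ref{lem:compact}, and let $\varphi=\chi-\chi(2\,\cdot)$. For $L\ge0$ put $\sigma_L=\chi(2^{-L}\cdot)\,\sigma$. Then $m=a_L+\sum_{l>L}m_l$, where
\begin{align*}
a_L(\xi)&=\frac1{\Phi(|\xi|)}\int\bigl(\sigma_L(r\xi)-\sigma_L(0)\bigr)\,d\varpi(r),\\
m_l(\xi)&=\frac1{\Phi(|\xi|)}\int\varphi(2^{-l}r\xi)\,\sigma(r\xi)\,d\varpi(r).
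\end{align*}
Since $\sigma_L\in C_c^\infty$, we have $|\xi|^{|\gamma|}|\partial_\xi^\gamma(\sigma_L(r\xi)-\sigma_L(0))|\le C_{L,\gamma}\min(1,r|\xi|)$ for every multi-index $\gamma$. By \eqref{eq:tail} and the bounds on the derivatives of $\Phi$,
\begin{equation}\label{eq:mikhlin}
|\xi|^{|\gamma|}|\partial^\gamma a_L(\xi)|\le C_{L,\gamma}.
\end{equation}
Only radii with $r|\xi|\ge2^{l-1}\ge1$ contribute to $m_l$. So \eqref{eq:decay} and \eqref{eq:tail} give
\begin{equation}\label{eq:sup}
\|m_l\|_\infty\le C2^{-l/2}.
\end{equation}
For $|\xi-\xi'|\le|\xi|/2$ we deduce that $|m(\xi)-m(\xi')|\le C2^{-L/2}+C_L|\xi-\xi'|/|\xi|$. This proves (2).

\textbf{Step IV: the $\cM_p$ norm of $m_l$.} With $t=2^l/r$, write
\[
m_l=\int\hat k_r\,\frac{d\varpi(r)}{\Phi(2^l/r)},\qquad
\hat k_r(\xi)=\varphi(\xi/t)\,\frac{\Phi(t)}{\Phi(|\xi|)}\,\sigma(r\xi).
\]
The functions $\eta\mapsto\varphi(\eta)\Phi(t)/\Phi(t|\eta|)$ form a bounded set in $C_c^\infty$, uniformly in $t$ and $w$. Thus $k_r$ is the convolution of $t^d\phi(t\,\cdot)$, where $\phi$ lies in a fixed bounded set of Schwartz functions, with a measure of bounded mass on the sphere of radius $r$. Since $1/t\le r$,
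\[
\|k_r\|_1\le C,\qquad\|\nabla k_r\|_1\le C2^l/r,\qquad\||x|k_r\|_1\le Cr .
\]
Consequently
\[
\int_{|x|>2|y|}|k_r(x-y)-k_r(x)|\,dx\le C\min\Bigl(1,\frac{2^l|y|}r,\frac r{|y|}\Bigr).
\]
For $r\in[R,2R]$ we have $\Phi(2^l/r)\ge\Phi(1/R)$. By \eqref{eq:tail}, the measure $d\varpi(r)/\Phi(2^l/r)$ therefore gives mass at most $C$ to each interval $[R,2R]$. Summing over dyadic intervals shows that the integral of the last minimum against this measure is at most $Cl$.

Restrict the integral defining $m_l$ to a compact interval of radii. The resulting symbol is bounded as in \eqref{eq:sup}. Its kernel is integrable and satisfies H\"ormander's condition with constant $Cl$. So its $\cM_q$ norm is at most $C_ql$ for every $1<q<\infty$. By bounded pointwise convergence, the same holds for $m_l$. Interpolation with \eqref{eq:sup} yields $\|m_l\|_{\cM_p}\le C2^{-\ep l}$, where $\ep=\ep(p)>0$. Together with \eqref{eq:mikhlin} and Mikhlin's theorem, this gives
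\begin{equation}\label{eq:approx}
\|m\|_{\cM_p}\le C,\qquad\|m-a_L\|_{\cM_p}\le C2^{-\ep L}.
\end{equation}

\textbf{Step V: inversion.} The Banach algebra $\cM_p$ is closed under complex conjugation, and its norm dominates the supremum norm. Let $b=|m|^2$ and $b_L=|a_L|^2$. By Step II, $b\ge c_0$ with $c_0=c_0(d)>0$. By \eqref{eq:approx}, we can fix $L=L(d,p)$ such that $\|b-b_L\|_{\cM_p}\le c_0/4$. Then $b_L\ge c_0/2$. By \eqref{eq:mikhlin} and Mikhlin's theorem, which involves at most $d$ derivatives,
\[
\|b_L^{-n-1}\|_{\cM_p}\le C(n+1)^d\,(2/c_0)^n,\qquad n\ge0 .
\]
Hence the series $1/b=\sum_{n\ge0}(b_L-b)^n\,b_L^{-n-1}$ converges in $\cM_p$, and its sum has norm at most $C(d,p)$. Since $\mu=\bar m/b$, this proves (3). \qed

\end{document}
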